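\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\kb{\overline{k}}
\newcommand\Fb{\overline{F}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}

\title[Sparse sets and ramified covers of abelian varieties]{Sparse sets of rational points and ramified covers of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05 (11G10, 11G35, 12E25)}
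\keywords{Abelian varieties, Hilbert property, Hilbert's irreducibility theorem, Kummer theory, Lang's conjecture}

\begin{document}

\begin{abstract}
We prove Hilbert's irreducibility theorem for ramified covers of an abelian variety along every dense set of rational points in which the Chinese remainder theorem holds. Examples are dense polynomial sequences, their values at the primes, and dense orbits of certain thin groups. The ground field is any finitely generated field of characteristic zero, and there is no further condition on the rank. For a cover of general type, we deduce that the polynomial sequences with infinitely many values which lift to rational points all lie in one proper closed subset.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Lang's conjecture predicts that every dense set of rational points on an abelian variety contains points which do not lift to a given ramified cover. This is known for cosets of dense subgroups. We prove it for a much larger class of sets, which may be very sparse and need not contain any coset of an infinite subgroup.

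Throughout the introduction, $k$ is a finitely generated field of characteristic zero and $A$ is a non-zero abelian variety over $k$. By the theorems of Mordell--Weil and Lang--N\'eron, the group $A(k)$ is finitely generated. A \emph{cover} of $A$ is a finite surjective morphism $\pi:Y\to A$ with $Y$ normal and integral.

\begin{definition}
A subset $T\subset A(k)$ is \emph{strongly thin} if there are finitely many ramified covers $\pi_j:Y_j\to A$ such that $T\setminus\bigcup_j\pi_j(Y_j(k))$ is not dense in $A$.
\end{definition}

The weak-Hilbert property of Corvaja--Zannier \cite{CZ} asks that $A(k)$ not be strongly thin. Javanpeykar \cite{J} established it for a product of two elliptic curves of positive rank. Before that, Zannier \cite{Zannier} had treated dense cyclic subgroups of a power of an elliptic curve without complex multiplication. Both results are contained in the theorem of Corvaja--Demeio--Javanpeykar--Lombardo--Zannier \cite[Theorems~1.3 and~1.4]{CDJLZ}, by which a dense \emph{subgroup} of $A(k)$ is never strongly thin. We refer to \cite{BSFPtors, Jff, Luger} for later results on other ground fields and on products, and to \cite{FJ} for a survey.

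We show that the group structure can be replaced by the following property.

\begin{definition}\label{def:int}
Let $x_0,\ldots,x_r\in A(k)$. A subset $\Omega\subset A(k)$ \emph{interpolates} $x_0,\ldots,x_r$ if there is an integer $s\geq 1$ such that, for all pairwise coprime positive integers $m_0,\ldots,m_r$ prime to $s$, there is a point $z$ in $\Omega$ with
\begin{equation}\label{eq:crt}
z\equiv x_i \pmod{m_iA(k)},\qquad i=0,\ldots,r.
\end{equation}
We say that $x_0,\ldots,x_r$ \emph{span} $A$ if the points $x_i-x_0$ generate a dense subgroup of $A$.
\end{definition}

The points $x_i$ need not lie in $\Omega$, and nothing is required at the primes dividing $s$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subset A(k)$ be a subset which interpolates points spanning $A$, and let $\pi_j:Y_j\to A$ be finitely many ramified covers. Then there is a finite index coset $C\subset A(k)$ such that the following statements hold.
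\begin{enumerate}
\item The set $C\cap\Omega$ is dense in $A$.
\item For every $z$ in $C$ and every $j$, the fibre $Y_{j,z}$ has no $k$-point.
\item If $\pi_j$ has no non-trivial \'etale subcover, then $Y_{j,z}$ is integral for every $z$ in $C$.
\end{enumerate}
Moreover, the index of $C$ can be taken prime to any given positive integer.
\end{theorem}

A dense subgroup with generators $x_1,\ldots,x_r$ interpolates $0,x_1,\ldots,x_r$. Thus Theorem~\ref{thm:main} contains the theorems of \cite{J} and \cite{CDJLZ} quoted above; our proof does not use them. We deduce Theorem~\ref{thm:main} from the following equivalence, which also shows that the spanning hypothesis cannot be weakened.

\begin{theorem}\label{thm:iff}
Points $x_0,\ldots,x_r\in A(k)$ span $A$ if and only if no strongly thin subset of $A(k)$ interpolates them.
\end{theorem}

Our main examples are sequences. Let us say that a map $x:\NN\to A(k)$ \emph{preserves congruences} if $x(n)-x(n')\in (n-n')A(k)$ for all $n,n'$ in $\NN$. This holds for every polynomial sequence
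\[
x(n)=f_1(n)P_1+\ldots+f_m(n)P_m,\qquad f_i\in\ZZ[T],\quad P_i\in A(k).
\]
It also holds if the $f_i$ are pseudo-polynomials in the sense of Hall \cite{Hall}. These can grow arbitrarily fast; a standard example is $\lfloor e\cdot n!\rfloor$.

\begin{theorem}\label{thm:seq}
Let $x:\NN\to A(k)$ preserve congruences, and assume that the differences $x(n)-x(n')$ generate a dense subgroup of $A$. Let $T\subset A(k)$ be strongly thin. Then there are coprime positive integers $a$ and $b$ such that $x(n)\notin T$ for every $n\equiv a \pmod b$. In particular, the set $\{x(p) : p \textrm{ prime}\}$ is not strongly thin.
\end{theorem}

The set of points with a non-integral fibre in a cover without non-trivial \'etale subcovers is strongly thin (Lemma~\ref{lem:irr}), so that Theorem~\ref{thm:seq} also provides integral fibres.

For example, let $P$ and $Q$ be points of infinite order on elliptic curves $E_1$ and $E_2$ over $k$. Then the weak-Hilbert property of $E_1\times E_2$ is already witnessed by the points $(pP,p^2Q)$ with $p$ prime. This set meets each fibre of either projection at most once, so that the fibration arguments of \cite{J, Luger} do not apply to it. Its closure in the profinite completion of $(E_1\times E_2)(k)$ is nowhere dense and of measure zero, so it need not meet a coset given by \cite{CDJLZ}, nor a given set of density one. As far as we know, Theorem~\ref{thm:seq} is new even for the prime multiples of a point on an abelian surface.

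Strong approximation provides examples of a different kind.

\begin{corollary}\label{cor:orbit}
Let $n\geq2$, and let $\Delta\subset \SL_n(\ZZ)$ be a finitely generated subgroup which is Zariski-dense in $\SL_n$. Then no dense $\Delta$-orbit in $A^n(k)$ is strongly thin.
\end{corollary}

The strategy of the proof is due to Zannier \cite{Zannier} and was developed further in \cite{CDJLZ}. One finds a torsion point which does not lift by using the Lang--Weil estimates. Kummer theory and Chebotarev's theorem then give a rational point congruent to it modulo a suitable prime. In those papers the rational point is a multiple of a generator, and such multiples are not available in our sets. We construct instead a torsion point which is a sum of pieces of \emph{pairwise coprime orders}, one for each $x_i-x_0$, and we prescribe the primary components of the reductions of the $x_i-x_0$ exactly. The pieces are found one at a time (Proposition~\ref{prop:finite}), by a Stein factorization argument in the spirit of the product theorems of \cite{BSFP, J, CDJLZ}.

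\subsection{Lang's conjecture and entire curves}
By Kawamata's structure theorem, Lang's conjecture implies that no strongly thin subset of $A(k)$ is dense; see the introduction of \cite{CDJLZ}. There has been much progress on the function field analogue \cite{XY, Gao}, but we do not prove this statement over number fields. In particular, our method says nothing about a set such as $\{2^nP : n\in\NN\}$, and it does not show that strongly thin sets have density zero in $A(k)$.

We do obtain the exceptional locus predicted by Lang, provided that one looks at sequences rather than individual points. The \emph{special locus} $\mathrm{Sp}(Y)$ of a projective variety $Y$ over $k$ is the closure in $Y_{\kb}$ of the union of the images of all non-constant rational maps from abelian varieties. Yamanoi \cite{Yamanoi} proved that $\mathrm{Sp}(Y)\neq Y_{\kb}$ if $Y$ is of general type and finite over an abelian variety.

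\begin{theorem}\label{thm:gt}
Let $\pi:Y\to A$ be a cover with $Y$ geometrically integral and of general type, and let $Z\subsetneq A_{\kb}$ be the image of $\mathrm{Sp}(Y)$. Let $L\subset\kb$ be a finite extension of $k$, and let $x:\NN\to A(L)$ be a map with infinite image which preserves congruences. If some $x(n_0)$ lies outside $Z$, then there is an infinite arithmetic progression of integers $n$ with $x(n)\notin\pi(Y(L))$.
\end{theorem}

Here the sequence is not assumed to be dense. If one thinks of a map preserving congruences as an arithmetic entire curve, then Theorems~\ref{thm:seq} and~\ref{thm:gt} correspond to the degeneracy theorems for entire curves of Noguchi--Winkelmann--Yamanoi \cite{NWY} and Yamanoi \cite{Yamanoi}.

\begin{con}
We let $\NN=\{1,2,\ldots\}$. The word ``dense'' refers to the Zariski topology unless stated otherwise. A cover is \emph{ramified} if it is not \'etale. A \emph{finite index coset} is a coset of a subgroup of finite index. Finite groups act on torsors from the right. If $w\geq1$ is an integer, the \emph{$w$-part} of a torsion abelian group is the subgroup of elements killed by a power of $w$, and the \emph{$w$-component} of an element is its projection to the $w$-part.
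\end{con}

\section{Torsion points over finite fields}

The following notion is the version for torsors of Zannier's pull-back condition \cite{Zannier}.

\begin{definition}
Let $B$ be an abelian variety over a field, let $U\subset B$ be a dense open subset, and let $G$ be a finite group. A $G$-torsor $X\to U$ \emph{satisfies (PB)} if, for every $n\geq1$, its pull-back $[n]^*X\to[n]^{-1}U$ is geometrically connected.
\end{definition}

\begin{lemma}\label{lem:pb}
Let $X\to U\subset B$ be a $G$-torsor over an algebraically closed field of any characteristic, and let $n$ be a positive multiple of $|G|$.
\begin{enumerate}
\item Every connected component of $[n]^*X$ remains connected after pull-back along $[m]$, for every $m\geq 1$.
\item If $[n]^*X$ is connected, then $X$ satisfies (PB).
\item Condition (PB) is preserved by pull-back along translations and along surjective homomorphisms of abelian varieties.
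\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta:\pi_1(U)\to G$ be the monodromy. Let $I$ be the kernel of the surjection $\pi_1(U)\to\pi_1(B)$, and let $N=\theta(I)$. The group $\pi_1(B)$ is abelian, and $[m]$ acts on it as multiplication by $m$. Since $[m]$ is the composition of a universal homeomorphism and a connected \'etale cover of $B$, the image of $\pi_1([m]^{-1}U)$ in $\pi_1(U)$ is the preimage of $m\pi_1(B)$. Hence the monodromy group $G_m$ of $[m]^*X$ contains $N$, and $G_m/N=m\cdot(G_1/N)$. In particular, $G_m=N$ whenever $|G|$ divides $m$. This proves (1) and (2).

Since $B$ is divisible, the assertion on translations is clear. If $f:B'\to B$ is a surjective homomorphism, choose $h:B\to B'$ with $f\circ h=[d]$ for some $d\geq1$. The pull-back of $[m]^*f^*X$ along $h$ is the connected torsor $[md]^*X$. Therefore $[m]^*f^*X$ has monodromy group $G$.
\end{proof}

The next lemma will allow us to keep the $w$-part of a group of fixed points unchanged while varying a Frobenius element.

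\begin{lemma}\label{lem:fixed}
Let $\sigma$ and $\sigma'$ be automorphisms of a torsion abelian group $D$. Let $e$ be a divisor of a power of $w$ which kills the $w$-part of $D^\sigma$. If $\sigma$ and $\sigma'$ agree on $D[ew]$, then $D^\sigma$ and $D^{\sigma'}$ have the same $w$-part.
\end{lemma}
\begin{proof}
If the $w$-part of $D^{\sigma'}$ were not killed by $e$, it would contain an element $u$ with $eu$ of prime order. Then $u\in D[ew]$, so that $u$ is fixed by $\sigma$ and $eu=0$. This is a contradiction. Thus both $w$-parts lie in $D[e]$, where $\sigma$ and $\sigma'$ agree.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $F$ be a finite field with Frobenius $\varphi\in\Gal(\Fb/F)$, and let $B_1,\ldots,B_r$ be abelian varieties over $F$. Let $X\to U\subset B_1\times\ldots\times B_r$ be a $G$-torsor over $F$ satisfying (PB). Let $g\in G$, and let $M,w\geq1$ be integers. Then there are a positive integer $N\equiv1\pmod M$ and a point $\xi\in X(\Fb)$ such that
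\begin{enumerate}
\item $\varphi^N(\xi)=\xi g$;
\item if $(\zeta_1,\ldots,\zeta_r)\in U(\Fb)$ is the image of $\xi$, then the orders of $\zeta_1,\ldots,\zeta_r$ are pairwise coprime and prime to $w$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $r$. If $r=0$, then $G$ is trivial and there is nothing to prove. Let $r\geq1$, and write $P=B_1\times\ldots\times B_{r-1}$ and $B=B_r$. Replacing $\zeta_r$ by a multiple preserves (2). We may therefore replace $X$ by its pull-back along $\mathrm{id}_P\times[|G|]$, which still satisfies (PB). By Lemma~\ref{lem:pb}(1), the components of the geometric generic fibre of $X\to P$ now remain connected after pull-back along every multiplication map of $B$.

Let $E$ be the algebraic closure of $F(P)$ in $F(X)$, and let $H$ be the kernel of the action of $G$ on $E$. As $F(P)$ is algebraically closed in $F(U)=F(X)^G$, the extension $E/F(P)$ is Galois with group $G/H$. Over a dense open $P^\circ\subset P$, the normalization in $E$ is a $G/H$-torsor $W\to P^\circ$. After shrinking $U$, we obtain a dominant $G$-equivariant morphism $X\to W$ over $P$. Since $[n]^*X$ dominates $[n]^*W$ for every $n$, the torsor $W$ satisfies (PB).

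The geometric generic fibre of $X\to W$ is a component of that of $X\to P$. Hence the geometric generic fibre of $(\mathrm{id}_P\times[|G|])^*X\to W$ is irreducible. By \cite[9.7.7]{EGA}, after shrinking $P^\circ$, all geometric fibres of this morphism are irreducible (and in particular non-empty). By Lemma~\ref{lem:pb}(2), for every $\omega\in W(\Fb)$, the fibre $X_\omega$ is an $H$-torsor over a dense open subset of $B_{\Fb}$ which satisfies (PB).

By the induction hypothesis, there are $N'\equiv1\pmod M$ and $\omega\in W(\Fb)$ with $\varphi^{N'}(\omega)=\omega g$, lying over a point $\zeta'=(\zeta_1,\ldots,\zeta_{r-1})$ whose coordinates have pairwise coprime orders prime to $w$. Let $\psi=\varphi^{N'}$, and let $F'$ be its fixed field, so that $\zeta'\in P(F')$. Let $w'$ be the product of $w$ and the orders of $\zeta_1,\ldots,\zeta_{r-1}$, and let $e$ be the exponent of the $w'$-part of $B(F')$.

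Consider the $G$-torsor $V=[e]^*X_{\zeta'}$ over an open subset of $B_{F'}$. Its twist by $g$ is a variety over $F'$ on whose geometric points Frobenius acts as $v\mapsto\psi(v)g^{-1}$. This map preserves $[e]^*X_\omega$, which is a connected component of $V_{\Fb}$ because $X_\omega$ satisfies (PB). Thus $[e]^*X_\omega$ descends to a geometrically irreducible component of the twist. By the Lang--Weil estimates, for every sufficiently large $n$, there is a point $v$ of $[e]^*X_\omega$ with $\psi^n(v)=vg^n$.

Choose such an $n$ congruent to $1$ modulo $M$, modulo $|G|$, and modulo the order of $\psi$ acting on $B(\Fb)[ew']$. The image $b$ of $v$ in $B$ is fixed by $\psi^n$. By Lemma~\ref{lem:fixed}, the point $\zeta_r=eb$ has order prime to $w'$. The integer $N=N'n$ and the image $\xi$ of $v$ in $X$ have the required properties.
\end{proof}

\section{Kummer theory}

In this section $k$ is a number field and $A$ is an abelian variety over $k$. We use two known results on the Galois action on division points.

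\begin{theorem}[Ribet, Serre]\label{thm:rs}
The following statements hold.
\begin{enumerate}
\item Suppose that $P\in A(k)$ generates a dense subgroup. For all but finitely many primes $\ell$, and for $Q\in A(\kb)$ with $\ell Q=P$, the homomorphism $\Gal(\kb/k(A[\ell]))\to A[\ell]$ given by $\tau\mapsto\tau Q-Q$ is surjective.
\item There is an integer $c\geq1$ such that, for every $\lambda\in\widehat{\ZZ}^\times$, some element of $\Gal(\kb/k)$ acts on $A(\kb)_{\mathrm{tors}}$ as multiplication by $\lambda^c$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), see \cite[Theorem~1.2]{Ribet}, whose hypotheses hold by the work of Faltings and Serre; see also \cite[Theorem~1]{Bertrand}. For Serre's theorem (2), see \cite[Th\'eor\`eme~3]{Wintenberger}.
\end{proof}

We include a proof of the following standard consequence.

\begin{lemma}\label{lem:kummer}
Let $K=k(A(\kb)_{\mathrm{tors}})$. Let $B\subset A$ be an abelian subvariety, and let $P\in B(k)$ generate a dense subgroup of $B$. For all but finitely many primes $\ell$, for every $a\geq1$, and for $Q\in B(\kb)$ with $\ell^aQ=P$, the homomorphism
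\[
\Gal(\kb/K)\to B[\ell^a],\qquad\tau\mapsto\tau Q-Q
\]
is surjective.
\end{lemma}
\begin{proof}
By Nakayama's lemma we may assume that $a=1$. The image $I$ is stable under $\Gal(\kb/k)$, and the cocycle $\tau\mapsto\tau Q-Q \bmod I$ on $\Gal(\kb/k)$ factors over $\Gal(K/k)$. If $\ell$ is large, Theorem~\ref{thm:rs}(2) gives a central element of $\Gal(K/k)$ which acts on $B[\ell]$ as a scalar different from $1$. Hence $\mathrm{H}^1(\Gal(K/k),B[\ell]/I)=0$ by Sah's lemma. The cocycle modulo $I$ is therefore a coboundary, and so it vanishes on $\Gal(\kb/k(B[\ell]))$. By Theorem~\ref{thm:rs}(1) applied to $B$, we conclude that $I=B[\ell]$.
\end{proof}

We now come to the main step.

\begin{proposition}\label{prop:nf}
Let $X\to U\subset A$ be a $G$-torsor over $k$ satisfying (PB). Let $H\subsetneq G$ be a proper subgroup, and let $\pi:Y\to A$ be the normalization of $A$ in $X/H$. If $x_0,\ldots,x_r\in A(k)$ span $A$, then $\pi(Y(k))$ does not interpolate $x_0,\ldots,x_r$.
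\end{proposition}
\begin{proof}
After a translation we may assume that $x_0=0$. For $1\leq i\leq r$, let $B_i$ be the identity component of the closure of $\ZZ x_i$. Then $B_1+\ldots+B_r=A$. Choose $c\geq1$ with $cx_i\in B_i$ for all $i$, and note that $cx_i$ generates a dense subgroup of $B_i$. Since a finite group is not the union of the conjugates of a proper subgroup, there is an element $g\in G$ without fixed points on $G/H$.

Let $s\geq1$. We must find pairwise coprime $m_0,\ldots,m_r$ prime to $s$ such that no solution of \eqref{eq:crt} lies in $\pi(Y(k))$. We may replace $s$ by a multiple. We thus assume that $s$ is divisible by $c$, by $|G|$, and by all the primes excluded in Lemma~\ref{lem:kummer} for the pairs $(B_i,cx_i)$.

\smallskip
\emph{Step 1: an auxiliary place.} Spread out $A$, the $B_i$, the torsor $X\to U$ and the finite morphism $\pi$ over a ring of $S$-integers of $k$. Choose a place $\qq$ of $\kb$ outside $S$, of residue characteristic $q\nmid s$, such that $\prod_i B_i\to A$ remains surjective and $[|G|]^*X$ remains geometrically irreducible modulo $\qq$. By Lemma~\ref{lem:pb}(2), the reduction of $X$ satisfies (PB). Let $F$ be the residue field of $k$ at $\qq$, and let $\varphi\in\Gal(\kb/k)$ be a Frobenius element at $\qq$.

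Let $D$ be the $s$-part of the group of torsion points of $A(\kb)$ fixed by $\varphi$. Reduction identifies $D$ with the $s$-part of $A(F)$. In particular $D$ is finite; let $e$ be its exponent. For $z\in A(k)$, let $t(z)\in D$ correspond to the $s$-component of the reduction of $z$. Let $k_0$ be the finite Galois extension of $k$ generated by all $u\in A(\kb)$ with $eu\in A(k)+A[es]$. Note that $A[es]\subset A(k_0)$.

The reduction of $z-t(z)$ has order prime to $s$, so it lies in $eA(F)$. As $q\nmid e$, reduction is a $\varphi$-equivariant bijection on the $e$-division points of $z-t(z)$. It follows that
\begin{equation}\label{eq:div}
\textrm{for every $z\in A(k)$, there is a $u\in A(k_0)$ with $\varphi u=u$ and $eu=z-t(z)$.}
\end{equation}

\smallskip
\emph{Step 2: torsion points which do not lift.} For $t\in D$, pull back the reduction of $X$ along
\[
B_1\times\ldots\times B_r\to A,\qquad(b_1,\ldots,b_r)\mapsto t+b_1+\ldots+b_r.
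\]
By Lemma~\ref{lem:pb}(3), this gives a torsor over $F$ satisfying (PB). We apply Proposition~\ref{prop:finite} to these torsors, one $t$ after the other. We take $M=[k_0:k]$, and we take for $w$ the product of $sq$ and the orders of all points found before. Then we lift the resulting points to torsion points of the same order in characteristic zero.

In this way we obtain integers $N_t\equiv1\pmod M$ and torsion points $\zeta_{t,i}\in B_i(\kb)$. The orders of the $\zeta_{t,i}$ are prime to $sq$, and they are pairwise coprime as $(t,i)$ varies. Put
\[
\sigma_t=\varphi^{N_t},\qquad z_t=t+\zeta_{t,1}+\ldots+\zeta_{t,r}.
\]
Then $\sigma_t$ agrees with $\varphi$ on $k_0$, and it fixes $t$ and $\zeta_{t,1},\ldots,\zeta_{t,r}$. The point $z_t$ reduces to a point of $U$. Hence $z_t\in U(\kb)$, and reduction is a $\sigma_t$-equivariant bijection on the fibre $X_{z_t}(\kb)$. Thus $\sigma_t\xi=\xi g$ for some $\xi$ in this fibre. By the choice of $g$, the element $\sigma_t$ has no fixed point on $Y_{z_t}(\kb)$.

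For $1\leq i\leq r$, let $L_i$ be the set of primes dividing the order of $\zeta_{t,i}$ for some $t$. The finite sets $L_i$ are pairwise disjoint, and their union $L$ contains no divisor of $sq$.

\smallskip
\emph{Step 3: adjusting $\sigma_t$.} Fix $t\in D$, and write $\sigma=\sigma_t$. For $\ell\in L$, only finitely many points of $\ell$-power order are fixed by $\sigma$, since $\ell\neq q$. Choose $a\geq1$ such that, for every $\ell\in L$, these points are killed by $\ell^a$.

Let $\ell\in L_i$, and let $\zeta_\ell$ be the $\ell$-component of $\zeta_{t,i}$, which may be zero. Write $1=\alpha c+\beta\ell^a$ with $\alpha,\beta\in\ZZ$. Choose $Q,\eta\in B_i(\kb)$ with $\ell^aQ=cx_i$ and $\ell^a\eta=\zeta_\ell$, and define $R_\ell=\alpha Q+\beta x_i-\eta$. Then
\[
\ell^aR_\ell=x_i-\zeta_\ell,\qquad\sigma^{-1}R_\ell-R_\ell\in B_i[\ell^a].
\]
With $K$ as in Lemma~\ref{lem:kummer}, we have $\tau R_\ell-R_\ell=\alpha(\tau Q-Q)$ for $\tau\in\Gal(\kb/K)$, and $\alpha$ is prime to $\ell$. Hence the homomorphism
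\[
\Gal(\kb/K)\to\prod_{i=1}^r\prod_{\ell\in L_i}B_i[\ell^a],\qquad\tau\mapsto(\tau R_\ell-R_\ell)_\ell
\]
surjects onto each factor. As the factors have pairwise coprime orders, it is surjective.

Let $K'$ be the compositum of $K$, $k_0$ and the field of definition of the points of $X_{z_t}(\kb)$. The extension $Kk_0/K$ is abelian of exponent dividing $e$, and $X_{z_t}$ is a $G$-torsor over $K$. Therefore $[K':K]$ divides a power of $s$, and the above homomorphism remains surjective on $\Gal(\kb/K')$. Choose $\tau\in\Gal(\kb/K')$ with $\tau R_\ell=\sigma^{-1}R_\ell$ for all $\ell\in L$. Then $\sigma'=\sigma\tau$ agrees with $\sigma$ on $K'$ and fixes every $R_\ell$.

\smallskip
\emph{Step 4: Chebotarev's theorem.} Keep $t$ fixed. Let $k_1$ be a finite Galois extension of $k$ containing $k_0$, over which the points of $X_{z_t}(\kb)$, the $\zeta_{t,i}$, the $R_\ell$ and the points of $A[\ell^{a+1}]$ for $\ell\in L$ are rational. By Chebotarev's theorem there is a place $\pp_t$ of $\kb$ outside $S$ with a Frobenius element that agrees with $\sigma'$ on $k_1$. We may assume that $z_t$ reduces to a point of $U$ at $\pp_t$, and that the residue characteristic neither divides $s$ nor lies in $L$. Let $F_t$ be the residue field of $k$ at $\pp_t$, and denote reduction at $\pp_t$ by a bar. We claim that the following statements hold.
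\begin{enumerate}
\item[(a)] The point $\overline{z_t}$ lies in $A(F_t)$ and is not in the image of $Y(F_t)$.
\item[(b)] For $\ell\in L_i$, the $\ell$-component of $\overline{x_i}$ is that of $\overline{\zeta_{t,i}}$.
\item[(c)] For $z\in A(k)$, the $s$-component of $\overline{z}$ is $\overline{t(z)}$.
\end{enumerate}
Statement (a) holds because $\pi$ is \'etale over $\overline{z_t}$ and $\sigma'$ has no fixed point on $Y_{z_t}(\kb)$. By Lemma~\ref{lem:fixed}, the $\ell$-part of $A(F_t)$ is killed by $\ell^a$. Since $\overline{R_\ell}\in A(F_t)$, the $\ell$-component of $\overline{x_i}-\overline{\zeta_\ell}=\ell^a\overline{R_\ell}$ vanishes. This proves (b). Finally, $\sigma'$ agrees with $\varphi$ on $k_0$. By Lemma~\ref{lem:fixed} again, the $s$-part of $A(F_t)$ is $\overline{D}$, and is thus killed by $e$. By \eqref{eq:div} we have $\overline{z}-\overline{t(z)}\in eA(F_t)$. This proves (c).

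\smallskip
\emph{Step 5: the moduli.} Let $h=\prod_{t\in D}|A(F_t)|$. For $1\leq i\leq r$, let $m_i$ be the largest divisor of $h$ composed of primes in $L_i$. Let $m_0$ be the largest divisor of $h$ which is prime to $s$ and to all primes in $L$. These integers are pairwise coprime and prime to $s$.

Let $z\in A(k)$ satisfy \eqref{eq:crt}. Put $t=t(z)$, and reduce $z$ at $\pp_t$. By (c), the $s$-component of $\overline z$ is $\overline t$. For $\ell\in L_i$, its $\ell$-component is that of $\overline{x_i}$, which by (b) is that of $\overline{\zeta_{t,i}}$. All other primary components vanish, because $z\in m_0A(k)$. Hence $\overline z=\overline{z_t}$. A $k$-point of $Y$ above $z$ would reduce to an $F_t$-point above $\overline{z_t}$, contrary to (a). We conclude that $z\notin\pi(Y(k))$.
\end{proof}

\section{Strongly thin sets}

From now on, $k$ is a finitely generated field of characteristic zero and $A$ is a non-zero abelian variety over $k$. We first record that interpolation behaves well under finite unions.

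\begin{lemma}\label{lem:union}
Let $T,T'\subset A(k)$. If $T\cup T'$ interpolates $x_0,\ldots,x_r$, then so does $T$ or $T'$.
\end{lemma}
\begin{proof}
Suppose that neither does, and let $s\geq1$. There are pairwise coprime $m_0,\ldots,m_r$ prime to $s$ for which \eqref{eq:crt} has no solution in $T$. There are also pairwise coprime $m_0',\ldots,m_r'$ prime to $sm_0\cdots m_r$ for which it has no solution in $T'$. For the moduli $m_im_i'$ there is then no solution in $T\cup T'$.
\end{proof}

As in \cite[\S7]{CDJLZ}, we pass to number fields by specialization. The next lemma is an instance of Serre's version of Hilbert's irreducibility theorem for $\ell$-adic Lie extensions.

\begin{lemma}\label{lem:spec}
Let $S$ be a smooth integral variety over $\QQ$ with function field $k$, and let $\mathcal A\to S$ be an abelian scheme with generic fibre $A$. Suppose that $\gamma_1,\ldots,\gamma_r\in\mathcal A(S)$ generate a dense subgroup of $A$. Then there is a closed point $v\in S$ such that their specializations generate a dense subgroup of $\mathcal A_v$.
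\end{lemma}
\begin{proof}
Fix a prime $\ell$. The group $\pi_1(S)$ acts on the $\ell$-power division points of $0,\gamma_1,\ldots,\gamma_r$ through a compact $\ell$-adic Lie group $\mathcal G$. The Frattini subgroup of $\mathcal G$ is open. Thus, by Hilbert's irreducibility theorem, there is a closed point $v$ whose decomposition group surjects onto $\mathcal G$; see \cite[\S10.6]{Serre}.

Suppose that the specializations at $v$ do not generate a dense subgroup. By Poincar\'e's reducibility theorem, they are killed by a non-zero endomorphism $f$ of $\mathcal A_v$ defined over the residue field of $v$. By Faltings's proof of Tate's conjecture over finitely generated fields \cite{Faltings}, both $\End(A)\otimes\QQ_\ell$ and $\End(\mathcal A_v)\otimes\QQ_\ell$ are the commutant of $\mathcal G$ acting on the rational Tate module. After replacing $f$ by a multiple, we may therefore assume that $f\in\End(A)$.

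For every $n$, the group $\pi_1(S)$ acts on the $\ell^n$-division points of $f(\gamma_i)$ through $\mathcal G$. The decomposition group at $v$ fixes the one which specializes to $0$, and hence so does $\mathcal G$. Thus $f(\gamma_i)\in\ell^nA(k)$ for all $n$, so that $f(\gamma_i)$ is torsion. A non-zero multiple of $f$ now kills all the $\gamma_i$, which contradicts the density assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
By the Chinese remainder theorem, the set $x_0+\sum_i\ZZ(x_i-x_0)$ interpolates $x_0,\ldots,x_r$. If these points do not span $A$, this set is not dense, and so it is strongly thin.

Conversely, assume that $x_0,\ldots,x_r$ span $A$. Every proper closed subset of $A$ is contained in a non-zero reduced divisor whose class is divisible by two in $\mathrm{Pic}(A)$. Its rational points lift to a double cover branched along this divisor. Thus every strongly thin set is contained in a finite union of sets $\pi(Y(k))$ with $\pi:Y\to A$ a ramified cover. By Lemma~\ref{lem:union}, it suffices to show that one such set $\pi(Y(k))$ cannot interpolate $x_0,\ldots,x_r$. Suppose that it does. Then $Y(k)$ is non-empty, so that the normal variety $Y$ is geometrically integral.

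We first reduce to number fields. Spread out $\pi$ to a finite surjective morphism $\mathcal Y\to\mathcal A$ over a variety $S$ as in Lemma~\ref{lem:spec}. After shrinking $S$, we have $\mathcal A(S)=A(k)$, and every fibre $\mathcal Y_v\to\mathcal A_v$ is a geometrically integral ramified cover. Since $S$ is normal and $\mathcal Y\to\mathcal A$ is finite, every point of $Y(k)$ extends to a section of $\mathcal Y$. Specialization is a homomorphism, so it preserves the congruences \eqref{eq:crt}. Applying Lemma~\ref{lem:spec} to the points $x_i-x_0$ and passing to the fibre at $v$, we may assume that $k$ is a number field.

Let $U$ be the complement of the branch locus of $\pi$, and let $\widehat X\to U_{\kb}$ be the Galois closure of $\pi^{-1}(U)_{\kb}\to U_{\kb}$. Its group $\widehat G$ acts faithfully and transitively on a fibre of $\pi$. Let $G\subset\widehat G$ be the image of the kernel of $\pi_1(U_{\kb})\to\pi_1(A_{\kb})$. This is a normal subgroup, and it is non-trivial because $\pi$ is ramified. Hence every $G$-orbit on the fibre has at least two elements.

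Let $n=|\widehat G|$. By Lemma~\ref{lem:pb} and its proof, a component $X$ of $[n]^*\widehat X$ is a $G$-torsor satisfying (PB). The components $Y_j$ of the normal scheme $[n]^*Y_{\kb}$ correspond to the $G$-orbits on the fibre. Each $Y_j$ is thus the normalization of $A_{\kb}$ in $X/H_j$ for a proper subgroup $H_j\subsetneq G$. Choose a finite extension $k'/k$ over which all these objects and identifications are defined, and such that $A(k)\subset nA(k')$. Write $x_i=nx_i'$ with $x_i'\in A(k')$. The points $x_0',\ldots,x_r'$ span $A_{k'}$.

If $m$ is prime to $n$, then multiplication by $n$ is injective on $A(k')/mA(k')$. It follows that the set
\[
T'=\{z'\in A(k') : nz'\in\pi(Y(k))\}
\]
interpolates $x_0',\ldots,x_r'$. On the other hand, $T'$ is contained in the union of the images of the sets $Y_j(k')$. This contradicts Lemma~\ref{lem:union} and Proposition~\ref{prop:nf}.
\end{proof}

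The passage from fibres without rational points to integral fibres is the usual one.

\begin{lemma}\label{lem:irr}
Let $\pi:Y\to A$ be a cover with no non-trivial \'etale subcover. Then the set of $z\in A(k)$ such that $Y_z$ is not integral is strongly thin.
\end{lemma}
\begin{proof}
Let $\widehat Y\to A$ be the Galois closure of $\pi$ over $k$. Let $G$ be its group, and write $Y=\widehat Y/H$. Let $N\subset G$ be the normal subgroup generated by the inertia groups of the prime divisors of $\widehat Y$. By purity of the branch locus, a quotient $\widehat Y/G'$ is \'etale over $A$ if and only if $G'\supset N$. Our assumption therefore gives $NH=G$.

Let $z\in A(k)$ lie outside the branch locus, and let $G_z$ be a decomposition group at $z$. Then $z$ lifts to a $k$-point of $\widehat Y/G_z$. If $Y_z$ is not integral, then $G_z$ is not transitive on $G/H$, so that $G_z\not\supset N$. Hence $z$ lifts to one of the finitely many ramified covers of the form $\widehat Y/G'$.
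\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega$ interpolate points $x_0,\ldots,x_r$ which span $A$, and let $s$ be as in Definition~\ref{def:int}. We may take $s$ to be divisible by any given positive integer. Let $T$ be the set of $z\in A(k)$ at which the conclusion of (2) or (3) fails. By Lemma~\ref{lem:irr}, it is strongly thin. By Theorem~\ref{thm:iff}, there are pairwise coprime $m_0,\ldots,m_r$ prime to $s$ such that the set $C$ of solutions of \eqref{eq:crt} in $A(k)$ is disjoint from $T$.

Let $m=m_0\cdots m_r$. Then $C$ is a coset of $mA(k)$, and its index is prime to $s$. If $m_0',\ldots,m_r'$ are pairwise coprime and prime to $sm$, then \eqref{eq:crt} with the moduli $m_im_i'$ has a solution in $\Omega$, and this solution lies in $C$. Thus $C\cap\Omega$ interpolates $x_0,\ldots,x_r$. By Theorem~\ref{thm:iff} it is not strongly thin, and in particular it is dense.
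\end{proof}

\section{Sequences and orbits}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
Since $A(k)$ is finitely generated, there are $n_0,\ldots,n_r\in\NN$ such that the points $x_i=x(n_i)$ span $A$. By Theorem~\ref{thm:iff}, there are pairwise coprime $m_0,\ldots,m_r$, prime to $n_0\cdots n_r$, such that \eqref{eq:crt} has no solution in $T$. Let $b=m_0\cdots m_r$, and choose $a\geq 1$ with $a\equiv n_i\pmod{m_i}$ for all $i$. Then $a$ is prime to $b$. If $n\equiv a\pmod b$, then $x(n)$ satisfies \eqref{eq:crt}, so that $x(n)\notin T$. The last assertion follows from Dirichlet's theorem on primes in arithmetic progressions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:orbit}]
By the theorem of Matthews--Vaserstein--Weisfeiler \cite{MVW}, there is an integer $s\geq1$ such that $\Delta\to\SL_n(\ZZ/m\ZZ)$ is surjective for every $m$ prime to $s$. Let $\Delta x$ be a dense orbit, and choose $\delta_0,\ldots,\delta_r\in\Delta$ such that the points $\delta_ix$ span $A^n$. Given pairwise coprime $m_i$ prime to $s$, there is a $\delta\in\Delta$ with $\delta\equiv\delta_i\pmod{m_i}$ for all $i$. Hence the orbit interpolates $\delta_0x,\ldots,\delta_rx$, and Theorem~\ref{thm:iff} applies.
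\end{proof}

To prove Theorem~\ref{thm:gt}, we apply Theorem~\ref{thm:seq} on a translate of an abelian subvariety through $x(n_0)$.

\begin{proof}[Proof of Theorem \ref{thm:gt}]
The set $Z$ depends only on $\pi_{\kb}$, so we may assume that $L=k$. Let $B$ be the identity component of the closure of the group generated by the differences $x(n)-x(n')$. Since $x$ has infinite image, $B$ is non-zero. Let $c$ be the order of the torsion subgroup of $A(k)/B(k)$, and define
\[
y(j)=x(n_0+cj)-x(n_0),\qquad j\geq0.
\]
For $j\neq j'$ we have $y(j)-y(j')=(j-j')c\gamma$ with $\gamma\in A(k)$. A non-zero multiple of $\gamma$ lies in $B(k)$, so that $c\gamma\in B(k)$. As $y(0)=0$, we see that $y$ defines a map $\NN\to B(k)$ which preserves congruences.

We claim that the differences $y(j)-y(j')$, for $j,j'\in\NN$, generate a dense subgroup of $B$. Let $B'\subset B$ be the identity component of the closure of this group, and let $\overline x$ be the image of $x$ in the free abelian group $(A/B')(k)/\mathrm{torsion}$. Then $\overline x$ takes a constant value $u$ on $n_0+c\NN$. For every $n\in\NN$ and every prime $\ell\nmid c$, some element of $n_0+c\NN$ is congruent to $n$ modulo $\ell$. Hence $\overline x(n)-u$ is divisible by infinitely many primes, and so it is zero. Thus $\overline x$ is constant. This gives $B'=B$, and proves the claim.

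Let $W\to B$ be the pull-back of $\pi$ along $b\mapsto x(n_0)+b$. Let $W_1,\ldots,W_m$ be the normalizations of the reduced irreducible components of $W$ which dominate $B$. Suppose that some $W_i\to B$ is \'etale. Then a component of $W_{i,\kb}$ is a non-zero abelian variety whose image in $Y_{\kb}$ surjects onto $x(n_0)+B_{\kb}$. This implies that $x(n_0)\in Z$, contrary to our assumption. Hence every $W_i\to B$ is ramified.

Outside a proper closed subset of $B$, the image $T$ of $W(k)$ in $B(k)$ is covered by the images of the sets $W_i(k)$. Therefore $T$ is strongly thin in $B$. By Theorem~\ref{thm:seq}, there is an infinite arithmetic progression of integers $j$ with $y(j)\notin T$. For these $j$, the point $x(n_0+cj)$ does not lie in $\pi(Y(k))$, as required.
\end{proof}

\end{document}
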